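\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\argmax}{\mathop{\rm arg~max}\limits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}

\title{A Short Proof of the Multiple Properties of the Hirose--Lahiri Model Variance Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Fay--Herriot model of small area estimation, the shrinkage factors and the mean squared error (MSE) of prediction depend on an unknown model variance. Hirose and Lahiri showed that one adjusted likelihood estimator of this variance (i) gives a second-order unbiased shrinkage factor, (ii) keeps that factor away from $0$ and $1$, and makes both (iii) the plug-in and (iv) the single parametric bootstrap MSE estimators second-order unbiased. Their proof relies on the higher-order likelihood theory of linear mixed models. We give a short proof that needs none of this theory. The estimator is written as a weighted mean of independent variables plus a small shift. The second-order bias of the mean vanishes because its weights sum to one, and a single maximum of partial sums controls the remainders. The only non-elementary tool is Doob's inequality. The proof applies to the global maximizer without truncation, and to the bootstrap with a different variance in each area.
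\end{abstract}

\section{Introduction}

A survey designed for a whole country seldom has enough observations in each district to estimate the district's mean well. Small area methods therefore shrink each direct estimate toward a regression fit. The user then needs to know how much to shrink and how accurate the result is. The usual setting for both questions is the model of Fay and Herriot (1979):
\begin{equation}
y_i=\theta_i+e_i,\qquad \theta_i=x_i'\beta+v_i\qquad (i=1,\ldots,m),\label{FH}
\end{equation}
where all $v_i\sim N(0,A)$ and $e_i\sim N(0,D_i)$ are independent. The $D_i$ and the $m\times p$ matrix $X$ with rows $x_i'$ are known, while $\beta$ and $A$ are not.

We reserve $A$ for the true variance and write $a$ for a trial value. Put $V=V(a)=\diag(a+D_j)$ and $\hat\beta(a)=(X'V^{-1}X)^{-1}X'V^{-1}y$. The shrinkage factor and the best linear unbiased predictor (BLUP) at $a$ are
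$$B_i(a)=\frac{D_i}{a+D_i},\qquad \hat\theta_i(a)=\{1-B_i(a)\}y_i+B_i(a)x_i'\hat\beta(a).$$
Substituting an estimator for $a$ gives an empirical BLUP (EBLUP). Following Prasad and Rao (1990) and Datta and Lahiri (2000), the MSE of a likelihood-based EBLUP is approximated by $M_{i;approx}=g_{1i}+g_{2i}+g_{3i}$, where
$$g_{1i}(a)=\frac{aD_i}{a+D_i},\quad g_{2i}(a)=B_i(a)^2x_i'(X'V^{-1}X)^{-1}x_i,\quad g_{3i}(a)=\frac{2D_i^2}{(a+D_i)^3\tr[V^{-2}]}.$$

The residual maximum likelihood estimate of $A$ can be zero, and inserting it in $B_i$ or $M_{i;approx}$ leaves a bias of order $m^{-1}$. For equal $D_i$, Morris (1983) gave an unbiased estimator of $B_i$. Li and Lahiri (2010) and Yoshimori and Lahiri (2014) excluded zero estimates by multiplying the likelihood by an adjustment factor. Hirose and Lahiri (2017), hereafter HL, found an area specific factor with four properties:
\begin{description}
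\item Property 1: the estimated shrinkage factor has bias $o(m^{-1})$, with no increase in its leading variance;
\item Property 2: it stays away from $0$ and $1$;
\item Property 3: the plug-in value of $M_{i;approx}$ estimates the MSE with bias $o(m^{-1})$;
\item Property 4: so does an uncorrected single parametric bootstrap.
\end{description}

HL deduce Properties 1, 3 and 4 from their Lemma 1, which gives two moments of the variance estimator and the MSE of the EBLUP. For that lemma they refer to Yoshimori and Lahiri (2014) and Das, Jiang and Rao (2004), and most of the work lies there. The method of Das et al.\ locates a root of the score equation using moment bounds for three derivatives of the log-likelihood. It then evaluates mixed moments of these derivatives, which are quadratic forms in $y$, and bounds two derivatives of the BLUP. The details are long enough that their article only sketches them. Hirose (2016) and Hirose and Lahiri (2019) build on the same theory. Bias expansions for wider classes of estimators are given by Hirose and Mano (2020) and Kubokawa et al.\ (2021).

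In this paper, we prove HL's theorem directly from (\ref{FH}). Three observations replace the general theory. First, once the score equation is normalized to a weighted mean, the bias calculation amounts to differentiating the identity ``the weights sum to one''. Second, one likelihood comparison bounds the error of the global maximizer, for every sample, in terms of one maximum of partial sums. Third, the shrinkage factor and the BLUP are both expanded by the same three terms of a geometric series. A likelihood ratio then transfers the result to the bootstrap.

Several ingredients are borrowed. The reduction to independent error contrasts goes back to Patterson and Thompson (1971); see also Hodges (2013, Chapter 15). Likelihood equations for variances were read as iterated least squares by Anderson (1973) and Goldstein (1989). Bounding monotonically weighted sums by a maximal inequality is a device of Li (1986), which Xie, Kou and Brown (2012) used for heteroscedastic shrinkage. The orthogonal decomposition of the prediction error is due to Kackar and Harville (1984). We derive what we need of each.

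Section 2 obtains the weighted mean representation and states the theorem. Section 3 illustrates the representation for equal sampling variances, and Section 4 comments on the scope of the argument. Appendix A contains the conditions and three lemmas, and Appendix B proves the theorem.

\section{The Adjusted Maximum Likelihood Estimator of $A$ as a Weighted Mean}

Let $P=P(a)=V^{-1}-V^{-1}X(X'V^{-1}X)^{-1}X'V^{-1}$. The residual likelihood is
$$L_{RE}(a)=|X'V^{-1}X|^{-1/2}|V|^{-1/2}\exp(-y'Py/2),$$
and HL's estimator is
\begin{equation}
\hat A_i=\hat A_{i;MG}=\argmax_{a\ge0}\ h_+(a)(a+D_i)L_{RE}(a).\label{def}
\end{equation}
Here $h_+$ is bounded, vanishes at $0$ and tends to $1$ elsewhere as $m\to\infty$; see Appendix A. In case of ties we take the smallest maximizer.

Put $n=m-p$. Choose an $m\times n$ matrix $K$ with
$$K'K=I,\qquad K'X=0,\qquad K'\diag(D_j)K=\diag(d_k),\quad d_1\le\cdots\le d_n.$$
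Such a matrix exists by the spectral theorem, and each $d_k$ lies between $\min_jD_j$ and $\max_jD_j$. The coordinates of $z=K'y$ are independent, with $z_k\sim N(0,A+d_k)$. Moreover,
\begin{align}
P(a)&=K\diag\{(a+d_k)^{-1}\}K',\label{P}\\
l(a)=\log L_{RE}(a)&=\mbox{const}-\frac12\sum_k\left\{\log(a+d_k)+\frac{z_k^2}{a+d_k}\right\}.\label{l}
\end{align}
Indeed, multiplying either side of (\ref{P}) on the left and right by $V^{1/2}$ gives the orthogonal projection onto the orthogonal complement of the columns of $V^{-1/2}X$. Then (\ref{l}) follows because $\log(|V||X'V^{-1}X|)$ has derivative $\tr P=\sum_k(a+d_k)^{-1}$.

The objective in (\ref{def}) is continuous, zero at $0$, positive on $(0,\infty)$, and $O(a^{1-n/2})$ as $a\to\infty$. Hence, as HL observed, for $m>p+2$ the maximum is attained and
\begin{equation}
0<\hat A_i<\infty.\label{pos}
\end{equation}
By (\ref{l}), $\hat A_i$ is a function of $z$.

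Now define
$$\xi_k=z_k^2-A-d_k,\qquad T(a)=\sum_k(a+d_k)^{-2},$$
$$w_k(a)=\frac{(a+d_k)^{-2}}{T(a)},\qquad U(a)=\sum_kw_k(a)\xi_k.$$
A dot denotes differentiation in $a$, and an omitted argument is $A$ unless we say otherwise. From (\ref{l}), $2\dot l(a)=T(a)\{A-a+U(a)\}$. The first-order condition for (\ref{def}) is therefore the exact equation
\begin{equation}
\hat A_i-A=U(\hat A_i)+\frac{2}{T(\hat A_i)}\left\{\frac1{\hat A_i+D_i}+\frac{\dot h_+(\hat A_i)}{h_+(\hat A_i)}\right\}.\label{fix}
\end{equation}
The $\xi_k$ are independent with mean $0$ and variance $2(A+d_k)^2$, so $w_k\Var(\xi_k)=2/T$ for every $k$. Since $\sum_kw_k(a)=1$ for all $a$,
\begin{equation}
E(U)=0,\qquad E(U^2)=\frac2T\sum_kw_k=\frac2T,\qquad E(U\dot U)=\frac2T\sum_k\dot w_k=0.\label{mom}
\end{equation}
This is the whole bias calculation. Lemma \ref{expand} shows that $U(\hat A_i)$ may be replaced by $U+U\dot U$, which has mean zero. The remaining shift $2/\{(A+D_i)T\}$ is exactly what offsets the convexity of $B_i$.

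Write
$$\hat B_{i;MG}=B_i(\hat A_i),\qquad M_i=E\{\hat\theta_i(\hat A_i)-\theta_i\}^2,\qquad \hat M_{i;MG}=M_{i;approx}(\hat A_i).$$
For the bootstrap, generate $\theta_j^*=x_j'\tilde\beta+v_j^*$ and $y_j^*=\theta_j^*+e_j^*$, where $v_j^*\sim N(0,\hat A_j)$ and $e_j^*\sim N(0,D_j)$ are independent given $y$. HL take a weighted least squares estimate for $\tilde\beta$, but its value will not matter. If $\hat\theta_i^*$ is the EBLUP recomputed from $y^*$, the bootstrap MSE estimator is
$$\hat M_{i;MG}^{boot}=E_*(\hat\theta_i^*-\theta_i^*)^2.$$

\begin{thm}[Hirose and Lahiri]\label{main}
Assume R1--R3, R6 and R7 of Appendix A. Then, with orders referring to $m\to\infty$,
\begin{description}
\item (i) $E(\hat B_{i;MG})-B_i=o(m^{-1})$ and $\displaystyle\Var(\hat B_{i;MG})=\frac{2D_i^2}{(A+D_i)^4\tr[V^{-2}]}+o(m^{-1})$;
\item (ii) $0<\inf_m\hat B_{i;MG}\le\sup_m\hat B_{i;MG}<1$ almost surely, where $m$ ranges over all $m>p+2$ with $m\ge i$;
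\item (iii) $E(\hat M_{i;MG})-M_i=o(m^{-1})$;
\item (iv) $E(\hat M_{i;MG}^{boot})-M_i=o(m^{-1})$.
\end{description}
\end{thm}

Theorem 1 of HL prints the bias in (i) as $o(1)$. We prove the sharper order that their Property 1 calls for. The almost sure reading of (ii) is the one stated in Hirose and Lahiri (2019). The proof is in Appendix B.

\section{The balanced case}

Suppose $D_i=D$ for all $i$. Then $d_k=D$ and $w_k(a)=1/n$, so $U(a)$ does not depend on $a$. If the term in $h_+$ is left out, (\ref{fix}) is the linear equation
$$\hat A_i+D=\frac{\|z\|^2}{n}+\frac{2(\hat A_i+D)}{n}.$$
Its solution gives $B_i(\hat A_i)=(n-2)D/\|z\|^2$, the exactly unbiased estimator of Morris (1983). With unequal $D_i$ the weights must be estimated as well. The last identity in (\ref{mom}) says that doing so adds no bias of order $m^{-1}$.

\section{Concluding Remarks}

The proof uses less than HL assume. It needs one derivative of $h_+$ in place of four, and no a priori bound on $\hat A_i$. It also shows that the two MSE estimators differ by $o(m^{-1})$ in every $L^q$ norm with $q<\infty$, and not only in expectation.

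The argument is short because one basis of error contrasts diagonalizes the covariance matrix for all values of $a$. A mixed model with several variance components need not have such a basis, and we make no claim to simplify the theory of Das et al.\ (2004) in that generality.

\appendix

\section{Regularity conditions and lemmas}

We keep HL's numbering and list only the parts of their conditions that we use.
\begin{description}
\item {\it R1:} $X$ has full column rank $p$, and $p$ is bounded.
\item {\it R2:} $\max_jx_j'(X'X)^{-1}x_j=O(m^{-1})$.
\item {\it R3:} $0<A<\infty$, and $0<D_L\le D_j\le D_U<\infty$ for constants $D_L,D_U$.
\item {\it R6:} $h_+$ is non-random and may depend on $m$. The function $\log h_+$ is continuously differentiable on $(0,\infty)$, and it and its derivative are $o(1)$.
\item {\it R7:} $h_+(0)=0$, and $0<h_+(a)<C$ for $a>0$, with $C$ free of $m$.
\end{description}
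We spell out two conventions that are tacit in HL. The function $h_+$ is continuous at $0$, which is needed only for the maximum to be attained. The orders in R6 hold uniformly on compact subsets of $(0,\infty)$. Any expansion about $A$ needs such uniformity, since pointwise orders would allow $h_+$ a narrow spike at $A+m^{-1/2}$. HL's conditions R4 (smoothness of the whole factor) and R5 ($\hat A_i<C_{ad}m^\lambda$) are not assumed.

From now on $m$ is large and $\Delta=\hat A_i-A$. {\it All constants $C$ and all orders are uniform in $i\le m$ and in $A$ ranging over any fixed compact subset of $(0,\infty)$.}

Write $R=O_*(c_m)$ if $(E|R|^q)^{1/q}=O(c_m)$ for every fixed $q\ge1$, and define $o_*$ likewise. By the inequalities of Minkowski and H\"older, these orders add and multiply in the usual way. For fixed $\varepsilon>0$, the bound $1\{|R|>\varepsilon\}\le(|R|/\varepsilon)^6$ gives
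\begin{equation}
R=O_*(m^{-1/2}),\quad Y=O_*(m)\quad\Longrightarrow\quad Y\,1\{|R|>\varepsilon\}=O_*(m^{-2}).\label{neg}
\end{equation}

\begin{lem}\label{matrix}
For $r=1,2,3$, all entries of $P(a)^r-V(a)^{-r}$ are $O(m^{-1})$, uniformly in $a\ge0$. In particular, $T=\tr[P^2]=\tr[V^{-2}]+O(1)$.
\end{lem}

\begin{proof}
The matrix $Q=V(a)^{-1}-P(a)$ is positive semidefinite, and
$$Q_{jj}\le\frac{a+D_U}{(a+D_L)^2}\,x_j'(X'X)^{-1}x_j\le\frac Cm.$$
So all its entries are $O(m^{-1})$. This property of an $m\times m$ matrix survives multiplication by $Q$ or by the bounded diagonal matrix $V(a)^{-1}$. Now expand $\{V(a)^{-1}-Q\}^r$.
\end{proof}

Put
$$S_k=\xi_1+\cdots+\xi_k,\qquad W=m^{-1/2}+m^{-1}\max_{k\le n}|S_k|.$$
Summation by parts gives
\begin{equation}
\Big|\sum_kc_k\xi_k\Big|\le c_1mW\qquad\mbox{whenever } c_1\ge\cdots\ge c_n\ge0.\label{abel}
\end{equation}
This holds for every sample, so the $c_k$ may depend on the data.

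\begin{lem}\label{rate}
For every sample, $|\Delta|\le CWe^{CW}$. Both $W$ and $\Delta$ are $O_*(m^{-1/2})$.
\end{lem}

\begin{proof}
Let $\phi(t)=t-1-\log t$ and
$$t_k=\frac{A+d_k}{\hat A_i+d_k},\qquad \Phi=\frac1n\sum_k\phi(t_k),\qquad u=\frac{|\Delta|}{1+\hat A_i}\le\max(1,A).$$
Comparing the objective in (\ref{def}) at $\hat A_i$ and at $A$, and using R6 and R7, we get $l(A)-l(\hat A_i)\le C+\log(1+\hat A_i)$. Hence, by (\ref{l}) and (\ref{abel}),
\begin{align*}
n\Phi&=2\{l(A)-l(\hat A_i)\}+\Delta\sum_k\frac{\xi_k}{(A+d_k)(\hat A_i+d_k)}\\
&\le C+2\log(1+\hat A_i)+CmuW.
\end{align*}
We have $\phi(t)\ge-1-\log t$. We also have $\phi(t_k)\ge(t_k-1)^2/C$, since the $t_k$ are bounded above and $\phi$ has second derivative $t^{-2}$. As $t_k-1=-\Delta/(\hat A_i+d_k)$, these two bounds yield
\begin{equation}
\log(1+\hat A_i)\le\Phi+C,\qquad u^2\le C\Phi.\label{lower}
\end{equation}
The first inequality turns the preceding display into $(n-2)\Phi\le C+CmuW$, so that $\Phi\le C(m^{-1}+uW)$. Putting this back into (\ref{lower}) gives $1+\hat A_i\le Ce^{CW}$ and $u^2\le C(W^2+uW)$. Thus $u\le CW$, and $|\Delta|=u(1+\hat A_i)\le CWe^{CW}$.

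Doob's inequality states that $E\max_{k\le n}Y_k^2\le4EY_n^2$ for a nonnegative submartingale $(Y_k)$. Apply it to $Y_k=\exp\{|S_k|/(2\sqrt m)\}$. For small $|t|$,
$$Ee^{t\xi_k}=e^{-t(A+d_k)}\{1-2t(A+d_k)\}^{-1/2}\le e^{Ct^2},$$
and therefore
$$Ee^{\sqrt m\,W}\le4e\,\big(Ee^{S_n/\sqrt m}+Ee^{-S_n/\sqrt m}\big)\le C.$$
It follows that $W=O_*(m^{-1/2})$ and $e^{CW}=O_*(1)$, whence $\Delta=O_*(m^{-1/2})$.
\end{proof}

\begin{lem}\label{expand}
Both $U$ and $\dot U$ are $O_*(m^{-1/2})$, and
\begin{equation}
\Delta=U+U\dot U+\frac{2}{(A+D_i)T}+o_*(m^{-1}).\label{exp}
\end{equation}
In particular $\Delta=U+O_*(m^{-1})$, where $U$ does not depend on $i$.
\end{lem}

\begin{proof}
On $[A/2,3A/2]$, the function $m/T(a)$ and its first two derivatives are bounded. By (\ref{abel}), the function $m^{-1}\sum_k\xi_k(a+d_k)^{-2}$ and its first two derivatives are at most $CW$ in absolute value. The product of these two functions is $U(a)$. So $U(a)$, $\dot U(a)$ and $\ddot U(a)$ are bounded by $CW$ on this interval, which proves the first claim.

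If $|\Delta|\le A/2$, then (\ref{fix}), Taylor's formula and R6 give
$$\Big|\Delta-U-\Delta\dot U-\frac2{(A+D_i)T}\Big|\le C\Delta^2W+\frac{C|\Delta|}m+o(m^{-1}).$$
By Lemma \ref{rate}, the right side is $o_*(m^{-1})$. The left side is $O_*(1)$, so (\ref{neg}) disposes of the event $|\Delta|>A/2$. The left side is therefore $o_*(m^{-1})$. Since $\Delta\dot U$ and $1/T$ are $O_*(m^{-1})$, we get $\Delta=U+O_*(m^{-1})$. Then $\Delta\dot U=U\dot U+O_*(m^{-3/2})$, and (\ref{exp}) follows.
\end{proof}

One may enforce R5 by capping $\hat A_i$ at a constant multiple of $m^\lambda$. For large $m$ this does not increase $|\Delta|$, and it changes nothing when $|\Delta|\le A/2$. By (\ref{neg}), Lemmas \ref{rate} and \ref{expand} then hold for the capped estimator, and so does everything below.

\section{Proof of Theorem \ref{main}}

For $d\ge D_L$, the geometric series gives
\begin{equation}
\frac1{A+d}-\frac1{\hat A_i+d}=\frac{\Delta}{(A+d)^2}-\frac{\Delta^2}{(A+d)^3}+\frac{\Delta^3}{(A+d)^3(\hat A_i+d)}.\label{geo}
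\end{equation}
For every sample, the last term is at most $D_L^{-4}|\Delta|^3$ in absolute value.

\subsection{Proof of part (i)}

By Lemma \ref{expand} and (\ref{mom}),
$$E\Delta=\frac2{(A+D_i)T}+o(m^{-1}),\qquad E\Delta^2=\frac2T+o(m^{-1}).$$
Take expectations in (\ref{geo}) with $d=D_i$. The first two terms on the right cancel up to $o(m^{-1})$, and the third is $O(m^{-3/2})$. Thus $E(\hat B_{i;MG})-B_i=o(m^{-1})$.

The same identity gives $\hat B_{i;MG}-B_i=-D_i(A+D_i)^{-2}U+O_*(m^{-1})$. The variance is therefore $2D_i^2/\{(A+D_i)^4T\}+O(m^{-3/2})$, and Lemma \ref{matrix} lets us replace $T$ by $\tr[V^{-2}]$.\qed

\subsection{Proof of part (ii)}

By (\ref{pos}), $0<\hat B_{i;MG}<1$ for each $m>p+2$. By Lemma \ref{rate}, $\Pr(|\Delta|>\varepsilon)\le\varepsilon^{-4}E\Delta^4=O(m^{-2})$ for every $\varepsilon>0$. The Borel--Cantelli lemma gives $\hat B_{i;MG}\to B_i\in(0,1)$ almost surely. A sequence in $(0,1)$ whose limit is in $(0,1)$ has its infimum and supremum there too.\qed

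\subsection{Proof of part (iii)}

We first compute $M_i$. Since $P(a)y=V(a)^{-1}\{y-X\hat\beta(a)\}$, equation (\ref{P}) gives
\begin{equation}
\hat\theta_i(a)-\theta_i=e_i-D_i\sum_k\frac{K_{ik}z_k}{a+d_k},\qquad\mbox{where }\sum_kK_{ik}^2\le1.\label{err}
\end{equation}
The covariance of $e_i$ and $z_k$ is $D_iK_{ik}$. So at $a=A$, (\ref{err}) is the residual of $e_i$ after regression on $z$. It is independent of $z$, with mean zero and variance $D_i-D_i^2P_{ii}=g_{1i}+g_{2i}$. The difference $\eta=\hat\theta_i(\hat A_i)-\hat\theta_i(A)$ is a function of $z$. Hence
$$M_i=g_{1i}+g_{2i}+E\eta^2.$$

For $r=2,3$, let $N_r=D_i\sum_kK_{ik}z_k(A+d_k)^{-r}$, a centered normal variable with bounded variance. By (\ref{geo}) and the Cauchy--Schwarz inequality,
$$|\eta-\Delta N_2+\Delta^2N_3|\le C|\Delta|^3\|z\|.$$
Since $\|z\|=O_*(m^{1/2})$, Lemmas \ref{rate} and \ref{expand} give
\begin{equation}
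\eta=UN_2+O_*(m^{-1})=O_*(m^{-1/2}).\label{eta}
\end{equation}
Because $U$ is even in each $z_k$, we have $E(U^2z_jz_k)=0$ for $j\ne k$. By independence,
$$E(U^2z_k^2)=(A+d_k)E(U^2)+w_k^2E(\xi_k^3)=\frac{2(A+d_k)}T+O(m^{-2}).$$
Thus $E(U^2N_2^2)=2D_i^2(P^3)_{ii}/T+O(m^{-2})$, which is $g_{3i}+O(m^{-2})$ by Lemma \ref{matrix}. We conclude that
\begin{equation}
M_i=M_{i;approx}(A)+O(m^{-3/2}).\label{mse}
\end{equation}

It remains to compare $E(\hat M_{i;MG})$ with $M_{i;approx}(A)$. Since $g_{1i}=D_i(1-B_i)$, part (i) gives $Eg_{1i}(\hat A_i)=g_{1i}(A)+o(m^{-1})$. At every $a\ge0$ we have $g_{2i}=D_i^2(V^{-1}-P)_{ii}$ and, by (\ref{P}), $\dot P=-P^2$. Hence, at every $a\ge0$,
$$\dot g_{2i}=D_i^2(P^2-V^{-2})_{ii},\qquad \dot g_{3i}=g_{3i}\left\{\frac{2\tr[V^{-3}]}{\tr[V^{-2}]}-\frac3{a+D_i}\right\}.$$
By Lemma \ref{matrix} and R3, the functions $g_{2i}$, $g_{3i}$ and these derivatives are $O(m^{-1})$ uniformly in $a\ge0$. Replacing $A$ by $\hat A_i$ therefore changes $g_{2i}+g_{3i}$ by at most $C|\Delta|/m=O_*(m^{-3/2})$. Together with (\ref{mse}), this proves (iii).\qed

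\subsection{Proof of part (iv)}

Let $F(a_1,\ldots,a_m)$ be the MSE of the same predictor $\hat\theta_i(\hat A_i)$ when $v_j\sim N(0,a_j)$ in (\ref{FH}). By (\ref{err}), $F$ does not depend on $\beta$, so we take $\beta=0$. The same equation gives $F\le C\sum_j(a_j+D_j)$. Consequently
\begin{equation}
\hat M_{i;MG}^{boot}=F(\hat A_1,\ldots,\hat A_m)=O_*(m).\label{crude}
\end{equation}
Equation (\ref{mse}) evaluates $F$ when its arguments are equal. The $\hat A_j$ need not be equal, so one more comparison is needed.

Fix $a_1,\ldots,a_m>0$ such that $a=a_i$ lies in $[A/2,3A/2]$ and $\delta=\{\sum_j(a_j-a)^2\}^{1/2}$ is at most $D_L/2$. Compare the model with variances $a_j$ to the model in which all of them equal $a$, and write $E_a$ for expectation in the latter. In both models, $\theta_i-\{1-B_i(a)\}y_i$ is independent of $y$, with mean zero and variance $g_{1i}(a)$. So in both, the MSE is $g_{1i}(a)$ plus the second moment of the statistic
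$$\zeta=\hat\theta_i(\hat A_i)-\{1-B_i(a)\}y_i=\{\hat\theta_i(\hat A_i)-\hat\theta_i(a)\}+B_i(a)x_i'\hat\beta(a).$$
Under $E_a$, the first term on the right is $O_*(m^{-1/2})$ by (\ref{eta}), and the second is $N(0,g_{2i}(a))$. Hence $E_a\zeta^4\le Cm^{-2}$.

Let $\Lambda$ be the density of $y$ in the first model divided by its density in the second, and put $\varepsilon_j=(a_j-a)/(a+D_j)$. Then $\sum_j\varepsilon_j^2\le\delta^2/D_L^2\le1/4$, and a normal integral in each coordinate gives
$$E_a(\Lambda-1)^2=\prod_j(1-\varepsilon_j^2)^{-1/2}-1\le C\delta^2.$$
By the Cauchy--Schwarz inequality,
$$|F(a_1,\ldots,a_m)-F(a,\ldots,a)|=|E_a\{\zeta^2(\Lambda-1)\}|\le C\delta/m.$$
Since (\ref{mse}) is uniform over true variances in $[A/2,3A/2]$, we obtain
\begin{equation}
|F(a_1,\ldots,a_m)-M_{i;approx}(a_i)|\le C\delta/m+Cm^{-3/2}.\label{compare}
\end{equation}

Now put $a_j=\hat A_j$. By Lemma \ref{expand}, $\hat A_j-\hat A_i=O_*(m^{-1})$ uniformly in $j$, so $\delta=O_*(m^{-1/2})$. Use (\ref{compare}) on the event $\{|\Delta|\le A/2,\ \delta\le D_L/2\}$. On its complement use (\ref{neg}), (\ref{crude}) and the boundedness of $M_{i;approx}$. The result is
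$$\hat M_{i;MG}^{boot}-\hat M_{i;MG}=O_*(m^{-3/2}),$$
and (iv) follows from (iii).\qed

\medskip
If every $v_j^*$ is instead drawn with the one variance $\hat A_i$, the same proof applies with $\delta=0$. In either version both MSE estimators are at least $g_{1i}(\hat A_i)$, so they are strictly positive.

\section*{References}
\begin{description}
\item Anderson, T. W. (1973). Asymptotically efficient estimation of covariance matrices with linear structure. {\it Ann. Statist.} {\bf 1}, 135--141.
\item Das, K., Jiang, J. and Rao, J. N. K. (2004). Mean squared error of empirical predictor. {\it Ann. Statist.} {\bf 32}, 818--840.
\item Datta, G. S. and Lahiri, P. (2000). A unified measure of uncertainty of estimated best linear unbiased predictors in small area estimation problems. {\it Statist. Sinica} {\bf 10}, 613--627.
\item Fay, R. E. and Herriot, R. A. (1979). Estimates of income for small places: an application of James--Stein procedures to census data. {\it J. Amer. Statist. Assoc.} {\bf 74}, 269--277.
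\item Goldstein, H. (1989). Restricted unbiased iterative generalized least-squares estimation. {\it Biometrika} {\bf 76}, 622--623.
\item Hirose, M. Y. (2016). Second-order unbiased naive estimator of mean squared error for EBLUP in small-area estimation. arXiv:1612.04025.
\item Hirose, M. Y. and Lahiri, P. (2017). A new model variance estimator for an area level small area model to solve multiple problems simultaneously. arXiv:1701.04176. Journal version: Estimating variance of random effects to solve multiple problems simultaneously, {\it Ann. Statist.} {\bf 46} (2018), 1721--1741. Our numbering and comparisons refer to the preprint.
\item Hirose, M. Y. and Lahiri, P. (2019). Multi-goal prior selection: a way to reconcile Bayesian and classical approaches for random effects models. arXiv:1901.08245.
\item Hirose, M. Y. and Mano, S. (2020). Asymptotic bias reduction of maximum likelihood estimates via penalized likelihoods with differential geometry. arXiv:2011.14747.
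\item Hodges, J. S. (2013). {\it Richly Parameterized Linear Models.} Chapman and Hall/CRC.
\item Kackar, R. N. and Harville, D. A. (1984). Approximations for standard errors of estimators of fixed and random effects in mixed linear models. {\it J. Amer. Statist. Assoc.} {\bf 79}, 853--862.
\item Kubokawa, T., Sugasawa, S., Tamae, H. and Chaudhuri, S. (2021). General unbiased estimating equations for variance components in linear mixed models. arXiv:2105.07563.
\item Li, H. and Lahiri, P. (2010). An adjusted maximum likelihood method for solving small area estimation problems. {\it J. Multivariate Anal.} {\bf 101}, 882--892.
\item Li, K.-C. (1986). Asymptotic optimality of $C_L$ and generalized cross-validation in ridge regression with application to spline smoothing. {\it Ann. Statist.} {\bf 14}, 1101--1112.
\item Morris, C. N. (1983). Parametric empirical Bayes inference: theory and applications. {\it J. Amer. Statist. Assoc.} {\bf 78}, 47--55.
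\item Patterson, H. D. and Thompson, R. (1971). Recovery of inter-block information when block sizes are unequal. {\it Biometrika} {\bf 58}, 545--554.
\item Prasad, N. G. N. and Rao, J. N. K. (1990). The estimation of the mean squared error of small-area estimators. {\it J. Amer. Statist. Assoc.} {\bf 85}, 163--171.
\item Xie, X., Kou, S. C. and Brown, L. D. (2012). SURE estimates for a heteroscedastic hierarchical model. {\it J. Amer. Statist. Assoc.} {\bf 107}, 1465--1479.
\item Yoshimori, M. and Lahiri, P. (2014). A new adjusted maximum likelihood method for the Fay--Herriot small area model. {\it J. Multivariate Anal.} {\bf 124}, 281--294.
\end{description}

\end{document}
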